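\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand{\pcf}{\chi_{\rm pcf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}

\title{Asymptotically optimal degree-choosability for proper conflict-free colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring is conflict-free if each non-isolated vertex sees some colour on exactly one of its neighbours. Kashima, \v{S}krekovski and Xu conjectured that a connected graph other than $C_5$ has such a colouring from any lists with $|L(v)|\ge \deg(v)+2$. For general graphs, the best bound in terms of $\deg(v)$ alone has been the greedy bound $2\deg(v)+1$. We prove the asymptotic form of the conjecture: for every $\eps>0$ there is a constant $k$ such that lists of size $(1+\eps)\deg(v)+k$ suffice in every graph, whatever its minimum and maximum degrees. We also show that lists of size $\lfloor 3\deg(v)/2\rfloor+2$ always suffice. The exact conjecture remains open.
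\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Let $\sigma$ be a possibly partial colouring of the vertices of a graph $G$. A colour is \emph{solitary} for a vertex $v$ if exactly one neighbour of $v$ has that colour, and this neighbour is then a \emph{witness} of $v$. A proper colouring in which each non-isolated vertex has a witness is \emph{proper conflict-free}, or \emph{pcf}. The least number of colours in a pcf colouring of $G$ is written $\pcf(G)$.

This parameter is due to Fabrici \emph{et al.}~\cite{FLRS}. Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CPS} conjectured that $\pcf(G)\le\Delta+1$ for connected graphs of maximum degree $\Delta\ge3$. For large $\Delta$, Cranston and Liu~\cite{CL} obtained the bound $1.656\Delta$, which also holds for list colouring. Without lists, Liu and Reed~\cite{LR} lowered it to $(1+o(1))\Delta$, and Chuet, Dai, Ouyang and Pirot~\cite{CDOP} to $\Delta+\mathcal{O}(\log\Delta)$.

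We study the local version of the problem, where the number of colours that a vertex may use depends on its own degree. A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of positive integers, and an \emph{$L$-colouring} is a colouring $\sigma$ with $\sigma(v)\in L(v)$ for all $v$. Lists of size $\deg(v)+1$ always allow a proper colouring. The following conjecture says that one more colour pays for all the witnesses.

\begin{conj}[Kashima, \v{S}krekovski, Xu \cite{KSX1}]\label{conj:ksx}
Let $G$ be a connected graph other than $C_5$. If $|L(v)|\ge\deg(v)+2$ for every vertex $v$, then $G$ has a pcf $L$-colouring.
\end{conj}

Progress on Conjecture~\ref{conj:ksx} has concerned sparse graphs. It is known for subcubic graphs~\cite{KSX1} and for outerplanar graphs~\cite{KSX3}. It holds when the maximum average degree is below $18/7$~\cite{KSX4}, a threshold that Xu~\cite{Xu} recently raised to $8/3$. In a $d$-degenerate graph, lists of size $\deg(v)+d+1$ suffice~\cite{KSX2}.

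Much less is known in general. It is open whether lists of size $\deg(v)+k$ suffice for some absolute constant $k$ (see~\cite{Xu}). The greedy algorithm of~\cite{CL,CDOP} excludes at most two colours per neighbour, so it works with lists of size $2\deg(v)+1$. To our knowledge, no bound of the form $\alpha\deg(v)+\mathcal{O}(1)$ with $\alpha<2$ was known. The bounds in terms of $\Delta$ do not give one, since $\deg(v)$ may be arbitrarily small compared with $\Delta$. Our main result is that every $\alpha>1$ works, which settles the asymptotic form of Conjecture~\ref{conj:ksx}.

\begin{thm}\label{thm:main}
For every $0<\eps<1$ there is a constant $k=\exp(\mathcal{O}(\eps^{-3}))$ with the following property. If $G$ is any graph and
\[ |L(v)|\ge(1+\eps)\deg(v)+k \]
for every vertex $v$, then $G$ has a pcf $L$-colouring.
\end{thm}

The proof starts from the main idea of Chuet \emph{et al.}~\cite{CDOP}. They colour by decreasing degree, protect the witnesses of low-degree vertices greedily, and obtain those of high-degree vertices at random. Their degree threshold is common to the whole graph, and their random step uses colours set aside in advance. We compare the degrees of the two ends of each edge, and we set no colour aside. The greedy and random steps are then interleaved, which we handle with a version of the Local Lemma that works against an adversary.

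The constant in Theorem~\ref{thm:main} is large. For small degrees, a separate deterministic argument gives a better bound.

\begin{thm}\label{thm:explicit}
If $G$ is any graph and
\[ |L(v)|\ge\left\lfloor\tfrac32\deg(v)\right\rfloor+2 \]
for every vertex $v$, then $G$ has a pcf $L$-colouring.
\end{thm}

In particular, $\pcf(G)\le\lfloor3\Delta/2\rfloor+2$ for every value of $\Delta$. This is below the bound $2\Delta-1$ of Cho \emph{et al.}~\cite{CCKP} as soon as $\Delta\ge7$.

These results fall short of Conjecture~\ref{conj:ksx} itself, and they do not decide whether $\deg(v)+k$ colours suffice. We explain the obstacles in Section~\ref{sec:discussion}.

\subsection{Notations and outline}
We write $N(v)$ for the set of neighbours of $v$. For a set $X$ and an element $u$, we abbreviate $X\setminus\{u\}$ to $X-u$.

Section~\ref{sec:tools} contains the adversarial Local Lemma and an estimate on solitary colours. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}.

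\section{Probabilistic tools}\label{sec:tools}

Let $V$ be a finite linearly ordered set. Suppose that each $u\in V$ has a finite set $L(u)$ and an integer $s(u)$ with $1\le s(u)\le|L(u)|$. Two players, Waiter and Client, go through $V$ in order. At $u$, Waiter offers a set $C\subseteq L(u)$ of size $s(u)$, and Client picks $\sigma(u)\in C$. Both players see all earlier moves.

An \emph{event} $B$ is a property of the final assignment $\sigma$ that depends only on its restriction to a specified non-empty set $S(B)\subseteq V$, the \emph{support} of $B$. For an assignment $\tau$ of an initial segment of $V$, we define $p_B(\tau)$ by backward induction. If $\tau$ is defined on all of $V$, then $p_B(\tau)$ is $1$ if $B$ holds and $0$ otherwise. If not, let $u$ be the next element, write $\tau a$ for the extension of $\tau$ by $u\mapsto a$, and put
\begin{equation}\label{eq:risk}
p_B(\tau)\coloneqq\max_{\substack{C\subseteq L(u)\\ |C|=s(u)}}\ \frac1{s(u)}\sum_{a\in C}p_B(\tau a).
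\end{equation}
The \emph{risk} of $B$ is $p(B)\coloneqq p_B(\emptyset)$. It is the largest probability of $B$ that Waiter can achieve when Client always picks uniformly at random. In particular, risks satisfy the union bound.

\begin{fact}\label{fact:risk}
If the next element $u$ is not in $S(B)$, then $p_B(\tau a)=p_B(\tau)$ for all $a\in L(u)$. If $B$ and $B'$ have disjoint supports, then $p(B\cap B')\le p(B)p(B')$.
\end{fact}

\begin{proof}
By backward induction, $p_B$ takes the same value on two assignments of the same initial segment that agree on $S(B)$. This gives the first statement. For the second, each move changes at most one factor of $p_B(\tau)p_{B'}(\tau)$. Another backward induction using~\eqref{eq:risk} shows that this product is at least $p_{B\cap B'}(\tau)$.
\end{proof}

The next lemma says that a Local Lemma condition on the risks lets Client avoid all the events. Its proof uses Shearer's polynomials~\cite{Sh}. Their positivity under a condition of the form~\eqref{eq:lll} goes back to Gruber and Kunz~\cite{GK}, and the monotonicity~\eqref{eq:mono} is standard (see~\cite{SS}). The idea of fixing the variables one at a time while keeping these polynomials positive is due to Harvey, Srivastava and Vondr\'ak~\cite{HSV}. We observe that it tolerates an adversary.

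\begin{lemma}[Adversarial Local Lemma]\label{lem:lll}
Let $\cB$ be a finite family of events, and let $\eta>0$. Suppose that every $u\in V$ satisfies
\begin{equation}\label{eq:lll}
\sum_{B\in\cB\,:\,u\in S(B)}p(B)\,(1+\eta)^{|S(B)|}\le\eta.
\end{equation}
Then Client has a strategy ensuring that no event of $\cB$ holds.
\end{lemma}

\begin{proof}
For a non-negative vector $z=(z_B)_{B\in\cB}$ and a set $X\subseteq V$, let
\[ Z_z(X)\coloneqq\sum_{\mathcal F}\ \prod_{B\in\mathcal F}(-z_B), \]
where $\mathcal F$ ranges over the subfamilies of $\cB$ whose supports are pairwise disjoint and contained in $X$. Then $Z_z(\emptyset)=1$, and for $u\in X$ we have
\begin{equation}\label{eq:rec}
Z_z(X)=Z_z(X-u)-\sum_{B\,:\,u\in S(B)\subseteq X}z_B\,Z_z(X\setminus S(B)).
\end{equation}
Call $z$ \emph{admissible} if $Z_z(X)>0$ for all $X\subseteq V$.

We need two properties of an admissible vector $z$. First, \eqref{eq:rec} gives $Z_z(X)\le1$ for all $X$. Applying~\eqref{eq:rec} to $X=S(B)$ then gives $0<Z_z(S(B))\le1-z_B$. So all entries of $z$ are less than $1$. Second,
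\begin{equation}\label{eq:mono}
\frac{Z_z(X\setminus T)}{Z_z(X)}\le\frac{Z_z(Y\setminus T)}{Z_z(Y)}\qquad\text{whenever }T\subseteq X\subseteq Y\subseteq V.
\end{equation}
We prove this by induction on $|Y|$. It is trivial if $T=\emptyset$, so let $u\in T$. By~\eqref{eq:rec},
\[ \frac{Z_z(X)}{Z_z(X-u)}=1-\sum_{B\,:\,u\in S(B)\subseteq X}z_B\,\frac{Z_z(X\setminus S(B))}{Z_z(X-u)}. \]
When $X$ is replaced by $Y$, no term of the sum decreases, by the induction hypothesis for $X-u\subseteq Y-u$. The new terms are non-negative. Hence $Z_z(X-u)/Z_z(X)\le Z_z(Y-u)/Z_z(Y)$. Multiplying this by the induction hypothesis for $T-u\subseteq X-u\subseteq Y-u$ gives~\eqref{eq:mono}.

Client will keep the vector $(p_B(\tau))_{B\in\cB}$ admissible, where $\tau$ is the current assignment. At the end its entries lie in $\{0,1\}$ and are less than $1$, so no event holds.

Let $z$ be the initial vector, so that $z_B=p(B)$. We show by induction on $|X|$ that $Z_z(X)\ge Z_z(X-u)/(1+\eta)>0$ for all $u\in X$. If $u\in S(B)\subseteq X$, then the induction hypothesis gives $Z_z(X\setminus S(B))\le(1+\eta)^{|S(B)|-1}Z_z(X-u)$. By~\eqref{eq:lll} and~\eqref{eq:rec},
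\[ Z_z(X)\ge\Bigl(1-\frac{\eta}{1+\eta}\Bigr)Z_z(X-u)=\frac{Z_z(X-u)}{1+\eta}. \]
So the initial vector is admissible.

Now suppose that $z=(p_B(\tau))_B$ is admissible and that Waiter offers $C$ at $u$. For $a\in C$, put $z^a\coloneqq(p_B(\tau a))_B$ and
\[ F(a)\coloneqq\sum_{B\,:\,u\in S(B)}z^a_B\,\frac{Z_z(V\setminus S(B))}{Z_z(V-u)}. \]
By~\eqref{eq:risk}, the average of $z^a_B$ over $a\in C$ is at most $z_B$. By~\eqref{eq:rec}, the average of $F(a)$ is therefore at most $1-Z_z(V)/Z_z(V-u)<1$. Client picks $a\in C$ with $F(a)<1$.

It remains to check that $z^a$ is admissible. If $u\notin X$, then $Z_{z^a}(X)=Z_z(X)>0$ by Fact~\ref{fact:risk}. If $u\in X$, then~\eqref{eq:rec} for $z^a$, followed by~\eqref{eq:mono} for $X-u\subseteq V-u$, gives
\[ \frac{Z_{z^a}(X)}{Z_z(X-u)}=1-\sum_{B\,:\,u\in S(B)\subseteq X}z^a_B\,\frac{Z_z(X\setminus S(B))}{Z_z(X-u)}\ge1-F(a)>0.\qedhere \]
\end{proof}

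Chuet \emph{et al.}~\cite{CDOP} follow the number of solitary colours as the neighbours of a vertex are resampled one at a time, each with more available colours than there are neighbours. We need a version where the available colours may be far fewer than the neighbours.

\begin{lemma}\label{lem:solitary}
Let $D\ge1$ and $q\ge16$ be real numbers, let $n\le Dq$ be a positive integer, and let $a$ be a colour. Let $\bX_1,\dots,\bX_n$ be random colours such that, conditionally on $\bX_1,\dots,\bX_{i-1}$, no value of $\bX_i$ has probability more than $1/q$. Let $E$ be the event that no colour other than $a$ appears exactly once among $\bX_1,\dots,\bX_n$. Then
\[ \pr{E}\le\min\{n/q,\ e^{-cn}\},\qquad\text{where }c\coloneqq\frac{e^{-4D}}{128D}. \]
\end{lemma}

\begin{proof}
If $E$ holds, then $\bX_n\in\{a,\bX_1,\dots,\bX_{n-1}\}$. This gives the bound $n/q$.

Let $\bS_i$ be the number of colours other than $a$ that appear exactly once among $\bX_1,\dots,\bX_i$. We always have $\bS_i\ge\bS_{i-1}-1$, and a decrease has conditional probability at most $\bS_{i-1}/q$. For $0<\theta\le1$ we have $e^\theta\le1+2\theta$, so
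\[ \esp{e^{-\theta\bS_i}\mid\bX_1,\dots,\bX_{i-1}}\le e^{-\theta\bS_{i-1}}\Bigl(1+\frac{2\theta\bS_{i-1}}{q}\Bigr)\le e^{-\theta(1-2/q)\bS_{i-1}}. \]
Let $m\coloneqq\min\{n,\lfloor q/8\rfloor\}$ and $\theta_0\coloneqq e^{-4D}$. Then $m\ge n/(16D)$ and $(1-2/q)^{n-m}\ge e^{-4n/q}\ge\theta_0$. Starting from $\theta=1$, we apply the inequality above for $i=n,\dots,m+1$ and obtain
\[ \pr{E}\le\esp{e^{-\bS_n}}\le\esp{e^{-\theta_0\bS_m}}. \]

For $i\le m$, the colour $\bX_i$ avoids $\{a,\bX_1,\dots,\bX_{i-1}\}$ with conditional probability at least $1-i/q\ge7/8$. In that case $\bS_i=\bS_{i-1}+1$. Since $e^{-\theta_0}\le1-\theta_0/2$, it follows that
\[ \esp{e^{-\theta_0(\bS_i-\bS_{i-1})}\mid\bX_1,\dots,\bX_{i-1}}\le\tfrac78e^{-\theta_0}+\tfrac18e^{\theta_0}\le1-\tfrac3{16}\theta_0\le e^{-\theta_0/8}. \]
Hence $\pr{E}\le e^{-\theta_0m/8}\le e^{-cn}$.
\end{proof}

\section{An asymptotically optimal bound}\label{sec:main}

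\subsection{Overview of the proof}

We colour the vertices by decreasing degree. When $y$ is coloured, a neighbour $x$ may exclude two colours: its own colour and the colour of its witness. A neighbour that comes after $y$ has no colour yet, so it excludes at most one. For a neighbour $x$ that comes before $y$, we save one exclusion in a way that depends on the two degrees.

If $\deg(x)$ is much larger than $\deg(y)$, then $y$ protects the witness of $x$ greedily. In return, the colour of $x$ rarely lies in the much shorter list $L(y)$. If the degrees are comparable, then $y$ ignores the witness of $x$. The neighbours that ignore it each have a number of choices proportional to $\deg(x)$ or more, so Lemma~\ref{lem:solitary} provides a witness among them.

Greedy protection makes the choices available at a vertex depend on colours arbitrarily far away. We leave these choices to Waiter, so that the dependence never has to be analysed. We must also allow a vertex $u$ of huge degree to have many neighbours of bounded degree. For this, we make sure that each bad event involving $u$ has a factor of order $1/\deg(u)$ in its risk.

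\subsection{The proof}

Fix $0<\eps\le1/4$, and put
\[ M\coloneqq\frac{50}{\eps^2},\qquad D\coloneqq\frac M\eps,\qquad c\coloneqq\frac{e^{-4D}}{128D},\qquad\eta\coloneqq\frac c4. \]
Let $K$ be an integer such that
\begin{equation}\label{eq:K}
K\ge16D,\qquad\frac{8K\,2^{-\eps K}}{\eps}\le\frac\eta2,\qquad\frac4{\eps^2}\Bigl(\frac3c\Bigr)^{3/2}\sqrt{\frac DK}\le\frac\eta2.
\end{equation}
We may take $K=\exp(\mathcal{O}(\eps^{-3}))$. Note that $\eps K\ge4$. For a vertex $v$ of a graph $G$, define
\[ w(v)\coloneqq\max\{\deg(v),K\}\qquad\text{and}\qquad s(v)\coloneqq\lceil\eps w(v)\rceil. \]

\begin{lemma}\label{lem:main}
If $|L(v)|=\deg(v)+2s(v)$ for every vertex $v$ of $G$, then $G$ has a pcf $L$-colouring.
\end{lemma}

\begin{proof}
Note that $|L(v)|\le2w(v)$ for all $v$. Order $V(G)$ by non-increasing degree. Call a vertex \emph{small} if its degree is at most $\eps K$, and \emph{large} otherwise.

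A neighbour $y$ of $x$ is a \emph{guard} of $x$ if $x$ is small or if $w(x)\ge Mw(y)$. Let $U(x)$ be the set of neighbours of $x$ that are not guards of $x$. If $x$ is small, then $U(x)$ is empty. If $x$ is large, then the vertices of $U(x)$ have larger values of $w$ than the guards of $x$. In both cases, $U(x)$ comes before all guards of $x$ in the ordering.

We play the game of Section~\ref{sec:tools} on $V(G)$, with the lists $L(v)$ and the integers $s(v)$. There are two kinds of bad events.
\begin{itemize}
\item For each vertex $y$, and each set $T$ of $s(y)$ neighbours $x$ of $y$ with $w(x)\ge Mw(y)$, let $A_{y,T}$ be the event that $\sigma(x)\in L(y)$ for all $x\in T$. Its support is $T$.
\item For each vertex $x$ with $|U(x)|\ge4$, let $B_x$ be the event that no colour appears exactly once on $U(x)$. Its support is $U(x)$.
\end{itemize}

\begin{claim}\label{claim:A}
For every vertex $u$, the events $A_{y,T}$ contribute at most $\eta/2$ to the sum in~\eqref{eq:lll}.
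\end{claim}

\begin{proof}
Fix a neighbour $y$ of $u$ with $w(u)\ge Mw(y)$, and write $t\coloneqq s(y)$. If $w(x)\ge Mw(y)$, then the event $\sigma(x)\in L(y)$ has risk at most
\[ \frac{|L(y)|}{s(x)}\le\frac{2w(y)}{\eps w(x)}\le\frac2{\eps M}. \]
By Fact~\ref{fact:risk}, each event $A_{y,T}$ with $u\in T$ has risk at most
\[ \frac{2w(y)}{\eps w(u)}\Bigl(\frac2{\eps M}\Bigr)^{t-1}. \]
Since $t-1\ge\eps w(y)/2$, there are at most $\binom{w(y)}{t-1}\le(2e/\eps)^{t-1}$ such sets $T$. Also $(1+\eta)^t\le2^t$. The contribution of $y$ is therefore at most
\[ \frac{4w(y)}{\eps w(u)}\Bigl(\frac{8e}{\eps^2M}\Bigr)^{t-1}\le\frac{8w(y)\,2^{-\eps w(y)}}{\eps w(u)}\le\frac{\eta}{2w(u)}. \]
Here we used $8e/50<1/2$, then~\eqref{eq:K} and the fact that $w2^{-\eps w}$ decreases for $w\ge K$. There are at most $w(u)$ choices for $y$, so the claim follows.
\end{proof}

\begin{claim}\label{claim:B}
For every vertex $u$, the events $B_x$ contribute at most $\eta/2$ to the sum in~\eqref{eq:lll}.
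\end{claim}

\begin{proof}
Fix $x$ with $u\in U(x)$ and $j\coloneqq|U(x)|\ge4$. Let $u_1,\dots,u_j$ be the vertices of $U(x)$ in order, so that $w(u_1)\ge w(u)$. Put $q\coloneqq w(x)/D$. Then $q\ge K/D\ge16$ and $j\le Dq$. Moreover, $s(u_i)\ge\eps w(x)/M=q$ for all $i$.

If $B_x$ holds, then the colour of $u_1$ is repeated on $U(x)$. So there are an index $i\ge2$ and a colour $a\in L(u_i)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sigma(u_1)=a$;
\item $\sigma(u_i)=a$;
\item no colour other than $a$ appears exactly once on $U(x)\setminus\{u_1,u_i\}$.
\end{enumerate}
For fixed $i$ and $a$, these three events have disjoint supports. The first two have risks at most $1/s(u_1)$ and $1/s(u_i)$. When Client picks uniformly at random, the $j-2$ colours in the third event satisfy the hypothesis of Lemma~\ref{lem:solitary}, whatever Waiter does. Taking the geometric mean of the two bounds in that lemma, the third event has risk at most
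\[ \sqrt{j/q}\;e^{-c(j-2)/2}\le2\sqrt{jD/K}\;e^{-cj/2}. \]

We now apply Fact~\ref{fact:risk} and sum over $i$ and $a$. Since $|L(u_i)|/s(u_i)\le2/\eps$ and $s(u_1)\ge\eps w(u)$, we obtain
\[ p(B_x)\le\frac{4}{\eps^2w(u)}\sqrt{\frac DK}\;j^{3/2}e^{-cj/2}. \]
We have $(1+\eta)^j\le e^{cj/4}$, and $j^{3/2}e^{-cj/4}\le(6/(ec))^{3/2}\le(3/c)^{3/2}$. By~\eqref{eq:K}, it follows that $p(B_x)(1+\eta)^j\le\eta/(2w(u))$. There are at most $w(u)$ choices for $x$, so the claim follows.
\end{proof}

By Claims~\ref{claim:A} and~\ref{claim:B} and Lemma~\ref{lem:lll}, Client has a strategy that avoids all bad events. We play it against the following strategy for Waiter.

At each moment, every vertex $x$ \emph{reserves} at most one colour. If $x$ currently has a solitary colour, it reserves the least one. If it has none, and exactly one colour appears on its coloured neighbours, it reserves that colour. Otherwise it reserves nothing. When the turn of $y$ comes, a colour of $L(y)$ is \emph{available} if no neighbour of $y$ has it and no vertex guarded by $y$ reserves it. Waiter offers $s(y)$ available colours if there are that many, and any $s(y)$ colours of $L(y)$ otherwise. Let $\sigma$ be the resulting $L$-colouring. No bad event holds for $\sigma$.

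\begin{claim}\label{claim:available}
Every vertex $y$ has at least $s(y)$ available colours at its turn.
\end{claim}

\begin{proof}
Call a neighbour $x$ of $y$ \emph{costly} if $x$ comes before $y$, the vertex $y$ is a guard of $x$, and $\sigma(x)\in L(y)$. A costly neighbour excludes at most two colours of $L(y)$, and any other neighbour excludes at most one. So it suffices to show that $y$ has at most $s(y)$ costly neighbours.

If $y$ is small, then $\deg(y)\le\eps K\le s(y)$. If $y$ is large, then so is every vertex before it. Each costly neighbour $x$ therefore satisfies $w(x)\ge Mw(y)$. Since no event $A_{y,T}$ holds, there are fewer than $s(y)$ of them.
\end{proof}

By Claim~\ref{claim:available}, every vertex receives an available colour. In particular, $\sigma$ is proper.

Let $x$ be a non-isolated vertex. If $x$ has no guard, then $x$ is large and $|U(x)|=\deg(x)\ge4$. Since $B_x$ does not hold, $x$ has a witness. So suppose that $x$ has a guard. At the turn of its first guard, the coloured neighbours of $x$ are exactly the vertices of $U(x)$. At that moment, either $x$ has a solitary colour or at most one colour appears on $U(x)$. This is automatic if $|U(x)|\le3$, and it follows from the failure of $B_x$ otherwise.

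In the first case, the guard avoids a solitary colour of $x$. In the second, it takes a colour that does not appear on $U(x)$. In both cases $x$ has a solitary colour after this turn. All later neighbours of $x$ are guards, and each of them avoids a colour that is solitary for $x$ at its turn. So $x$ has a witness in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The list size in Lemma~\ref{lem:main} is at most $(1+2\eps)\deg(v)+2\eps K+2$. Apply that lemma with $\eps/4$ in place of $\eps$, after discarding surplus colours from the lists.
\end{proof}

\section{An explicit bound for all degrees}\label{sec:explicit}

Here we build the colour classes one at a time, in increasing order of colour. No class may contain all the remaining neighbours of a vertex that still needs a witness, unless only one neighbour remains. This is the usual way to construct conflict-free colourings of hypergraphs; see Even \emph{et al.}~\cite{ELRS}, and Cheilaris, Smorodinsky and Sulovsk\'y~\cite{CSS} for lists. We add a priority rule based on the following observation. As long as a vertex has no witness, every colour that its neighbours take from it is shared by at least two of them.

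\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
There is one round for each colour $a=1,2,\dots$. At the start of a round, we classify all vertices, coloured or not. A vertex is
\begin{itemize}
\item \emph{satisfied} if it has at least two uncoloured neighbours and a solitary colour;
\item \emph{pending} if it has at least two uncoloured neighbours and no solitary colour;
\item \emph{closing} if it has at most one uncoloured neighbour.
\end{itemize}
These labels stay fixed during the round. A colour is never used again after its round, so a satisfied or closing vertex never becomes pending.

In round $a$ we examine the uncoloured vertices whose lists contain $a$. The satisfied ones come first, then the pending ones, then the closing ones. The vertex $u$ under examination receives the colour $a$, unless one of the following holds at that moment:
\begin{enumerate}[label=(\roman*)]
\item\label{it:proper} a neighbour of $u$ already has the colour $a$;
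\item\label{it:last} $u$ is the only uncoloured neighbour of some pending vertex.
\end{enumerate}
If $u$ is examined and stays uncoloured, we say that $u$ \emph{loses} the round.

\begin{claim}\label{claim:lost}
Every vertex $u$ loses at most $\frac32\deg(u)+1$ rounds.
\end{claim}

\begin{proof}
Let $X$ be the set of neighbours of $u$ that play the role of the pending vertex in~\ref{it:last} during some examination of $u$. A vertex of $X$ is pending up to that round and closing afterwards. Hence it is never satisfied, and $u$ loses at most $|X|$ rounds through~\ref{it:last}.

Now consider the rounds lost through~\ref{it:proper}. In at most $\deg(u)-|X|$ of them, a neighbour of $u$ outside $X$ is coloured. In each of the others, all the neighbours of $u$ coloured during the round lie in $X$. Call such a round \emph{exceptional} if only one neighbour of $u$ is coloured in it, and let $r$ be the number of exceptional rounds.

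In an exceptional round, a vertex of $X$ is examined before $u$, so $u$ is not satisfied. If $u$ is pending, then it gains a solitary colour and is never pending again. If $u$ is closing, then it loses its last uncoloured neighbour. Each of these happens at most once, so $r\le2$. The number of lost rounds is therefore at most
\[ |X|+(\deg(u)-|X|)+r+\frac{|X|-r}{2}\le\frac32\deg(u)+1.\qedhere \]
\end{proof}

By Claim~\ref{claim:lost}, each vertex $u$ loses fewer than $|L(u)|$ rounds, so it is eventually coloured. By~\ref{it:proper}, the colouring is proper.

A vertex of degree $1$ always has a witness. A vertex $v$ of larger degree is pending in the first round; consider the last round in which it is pending. By~\ref{it:last}, it still has an uncoloured neighbour at the end of that round. So it then has either a solitary colour or exactly one uncoloured neighbour. In the first case, this colour stays solitary. In the second, the remaining neighbour later receives a colour larger than all the others on $N(v)$. In both cases $v$ has a witness.
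\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Tightness of the bounds}

Complete graphs show that the coefficient of $\deg(v)$ in Theorem~\ref{thm:main} cannot be less than $1$. Since $\pcf(C_5)=5$, the additive constant in Theorem~\ref{thm:explicit} cannot be lowered to $1$.

The next example adapts the standard lower bound for conflict-free colourings of intervals (see~\cite{ELRS}). It shows that witnesses alone can cost one colour per neighbour. This differs from the setting of~\cite{CDOP}, where the witnesses of all high-degree vertices cost $\mathcal{O}(\log\Delta)$ colours in total.

\begin{prop}\label{prop:tree}
For every $d\ge1$ there is a bipartite graph with parts $X$ and $Y$ such that all vertices of $Y$ have degree $d$, and every pcf colouring uses at least $d+1$ colours on $Y$.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be the sets of internal nodes and of leaves of a complete binary tree of height $d$. Join each leaf to its $d$ ancestors. We show by induction on $i$ that the leaves of a subtree of height $i$ carry at least $i+1$ colours. This is clear for $i=0$. For $i\ge1$, a solitary colour of the root of the subtree is missing from the leaves below one of its two children. Those leaves carry at least $i$ other colours.
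\end{proof}

Our proof of Theorem~\ref{thm:main} uses the surplus $\eps\deg(v)$ twice. It absorbs the costly neighbours of $v$, and it guarantees that $v$ has a linear number of choices. With lists of size $\deg(v)+k$, this guarantee fails for the last vertices of a clique, and also in graphs like those of Proposition~\ref{prop:tree}. A proof of a bound $\deg(v)+k$ along these lines would have to treat both structures separately.

\subsection{Algorithmic aspects}

The proof of Theorem~\ref{thm:explicit} gives a deterministic polynomial-time algorithm, since rounds whose colour lies in no list can be skipped. In round $a$ it only needs to know which lists contain $a$. So it also works when the lists are revealed one colour at a time, as in the painting game of Schauz~\cite{Sch} and Zhu~\cite{Zhu}.

In Theorem~\ref{thm:main}, Client's strategy requires evaluating the polynomials $Z_z$. We have not tried to make this step efficient.

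\end{document}
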